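\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Toeplitz Algebras and Quantum Spheres\\As Groupoid C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Toeplitz algebra of a strictly pseudoconvex domain of
complex dimension two is a groupoid C*-algebra exactly when the boundary is a
lens space or a torus bundle over the circle. In any complex dimension $n$, a
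groupoid model forces the boundary to be fibred by compact abelian groups of
generic dimension at least $n$. This yields quantum spheres and algebras of
pseudodifferential operators that come from no Hausdorff groupoid, twisted or
not.
\end{abstract}

\section{Introduction}

Groupoid C*-algebras \cite{Re} entered the theory of Toeplitz operators with
the work of Muhly and Renault on Wiener-Hopf algebras \cite{MRe} and of Curto
and Muhly on weighted shifts \cite{CuM}. For a large class of Reinhardt
domains, the Toeplitz algebra is the C*-algebra of a groupoid built from a
lattice, and its structure can be read from that groupoid \cite{CuM,SSU}.

The same lattices reappeared in quantization. The algebras of the Podle\'{s}
spheres $S_{\mu c}^{2}$, $c>0$, and of $SU(2)_{q}$ are glued from copies of
the Toeplitz algebra of the disc \cite{Sh:qp}, and Sheu \cite{Sh:qs} found a
groupoid for each quantum sphere $S_{q}^{2n+1}$. Groupoid models have since
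been obtained for $SU(3)_{q}$ \cite{Gis} and for the crystal limits of compact
semisimple quantum groups \cite{MY}.

Each of these algebras carries an action of a large torus, which is used to
construct the groupoid. But a Toeplitz algebra $\mathcal{T}(\Omega)$ is
attached to every strictly pseudoconvex domain $\Omega$, and most domains have
no symmetry. One would like to know how far the groupoid method reaches among
them. This is a case of the existence problem for groupoid models and Cartan
subalgebras discussed by Li and Renault \cite{LR}. For the disc, Cartan
subalgebras are studied in \cite{KS}. The obstructions that we know of in the
literature do not apply here. They concern Cartan subalgebras of homogeneous
algebras and group algebras \cite{LR}, untwisted models of algebras not
isomorphic to their opposites \cite{BS}, and von Neumann algebras
\cite{BGP1,BGP2}.

In this paper we answer the question completely in complex dimension two:
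\emph{$\mathcal{T}(\Omega)$ is a groupoid C*-algebra if and only if
$\partial\Omega$ is a lens space or a torus bundle over the circle}. Here
$S^{3}$ and $S^{1}\times S^{2}$ count as lens spaces. For these boundaries we
construct an untwisted \'{e}tale groupoid and a Cartan subalgebra. For all
others we exclude every locally compact Hausdorff groupoid, with any Haar
system and any twist. Theorem \ref{main} treats in the same way all
Brown-Douglas-Fillmore extensions of nonzero degree over a 3-manifold. It
follows that the algebra of order zero pseudodifferential operators on a closed
surface $N$ is a groupoid C*-algebra exactly when $\chi(N)\geq0$. It also
follows that the gluing which produces $S_{\mu c}^{2}$ and $S_{q}^{3}$ gives
quantum spheres of every dimension $\geq4$ with no groupoid model.

The underlying fact holds in all dimensions, and it says that the tori cannot
be avoided. If $\Omega$ has complex dimension $n$, a groupoid model fibres
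$\partial\Omega$ by compact connected abelian groups, generically of dimension
at least $n$, over a base of rational dimension at most $n-1$ (Theorem
\ref{integrable}). This rules out certain domains in every $\C^{n}$, $n\geq2$,
and the pseudodifferential operators on any manifold of positive simplicial
volume. One may view it as a topological form of complete integrability. The
answers above should be compared with Lerman's list of toric contact
3-manifolds \cite{Le} and with Kozlov's theorem that analytic geodesic flows on
surfaces of genus $>1$ are not analytically integrable \cite{Ko}.

The link between isotropy and index is made through the Higson corona
\cite{Ro} of a single orbit. To bound its dimension we use Papasoglu's method
of minimal separating sets \cite{Pa}, which has also been adapted to groupoids
of polynomial growth in \cite{AB}. Lemma \ref{dimension} is in the spirit of
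Newman's theorem on transformation groups, and Corollary \ref{bounded} adapts
Gromov's argument with amenable covers \cite{Gr}. The lattices with
dislocations in Lemma \ref{construction} are modelled on the near actions of
$\Z^{2}$ described by Cornulier \cite{Co}.

\section{Toeplitz algebra and groupoid}

Throughout, $X$ and $Z$ are nonempty compact metrizable spaces. Cohomology is
\v{C}ech cohomology, and coefficients are rational unless indicated. We write
$\K$ for the compact operators on a separable infinite-dimensional Hilbert
space $H$, and $\mathcal{Q}$ for the Calkin algebra.

An \emph{extension} of $C(X)$ is a unital C*-algebra
$\K\subset\A\subset\mathcal{B}(H)$ together with a surjection
$\sigma:\A\rightarrow C(X)$ with kernel $\K$. Equivalently, it is a unital
embedding $\tau:C(X)\rightarrow\mathcal{Q}$. By \cite{BDF}, the unitary
equivalence classes of extensions form the K-homology group $K_{1}(X)$ under
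direct sum. Every unital homomorphism $\tau:C(X)\rightarrow\mathcal{Q}$ has a
class $[\tau]\in K_{1}(X)$, which is a homotopy invariant, and an index map
$\ind:K^{1}(X)\rightarrow K_{1}(\mathcal{Q})=\Z$.

The letter $M$ always denotes a closed connected oriented smooth manifold. If
$\dim M=2n-1$, let $\beta\in K^{1}(M)$ be the pull-back of the Bott generator
by a map $M\rightarrow S^{2n-1}$ of degree one. The \emph{degree} of an
extension of $C(M)$ is $\ind\beta$.

We have two examples in mind, both with $n\geq2$. First, let $\Omega$ be a
relatively compact, smoothly bounded, strictly pseudoconvex domain in a Stein
manifold of dimension $n$. The Toeplitz operators on its Bergman space with
symbols in $C(\overline{\Omega})$ generate an extension $\mathcal{T}(\Omega)$
of $C(\partial\Omega)$. Second, let $N$ be a closed connected $n$-manifold.
The norm closure $\Psi(N)$ of the classical pseudodifferential operators of
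order zero is an extension of $C(S^{\ast}N)$, where $S^{\ast}N$ is the
cosphere bundle. In both cases \cite{BdM,BDT,AS}
\begin{equation}
\ind\xi=\pm\langle\operatorname{ch}(\xi)\operatorname{Td}(\mathcal{E}),[M]\rangle,
\label{index}
\end{equation}
where $\mathcal{E}$ is the pull-back to $M$ of $T\overline{\Omega}$,
respectively of $TN\otimes\C$. In particular the degree is $\pm1$.

To include quantum spheres, we attach to an extension $\A$ the algebra
\[
\A_{Z}=\{a\in C(Z,\A):\sigma\circ a\text{ is constant}\}.
\]
It has the ideal $\mathcal{I}=C(Z)\otimes\K$ with quotient $C(X)$, and it
equals $\A$ when $Z$ is a point. For the Toeplitz algebra of the disc,
$Z=S^{0}$ gives $C(S_{\mu c}^{2})$ and $Z=S^{1}$ gives $C(S_{q}^{3})$
\cite{Sh:qp}. If we take $Z=S^{l}$ and put $C(\overline{\Omega})$ in place of
$\mathcal{T}(\Omega)$, we get the functions on
$\partial(\overline{\Omega}\times D^{l+1})$. This is a topological sphere when
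$\Omega$ is contractible. For such $\Omega$ we therefore write
\[
C(S_{\Omega}^{2n+l})=\mathcal{T}(\Omega)_{S^{l}}.
\]

We say that a C*-algebra has a \emph{groupoid model} if it is isomorphic to
the full or the reduced C*-algebra of a locally compact Hausdorff groupoid
$\G$ with a Haar system and a twist. We regard the twist as a line bundle over
$\G$ and omit it from the notation. The source and range maps are $d$ and $r$.

Suppose that $\G$ is a model of $\A_{Z}$. Then $C_{r}^{\ast}(\G)$ is unital,
separable and nuclear. By \cite{BGP2}, unitality forces $\G$ to be \'{e}tale
with compact unit space $\G^{0}$. Here is a short argument. Choose a compactly
supported section $a$ with $\Vert1-a\Vert_{r}<1/4$. In the regular
representation over $x\in\G^{0}$, the compression of $a$ to any compact subset
of $d^{-1}(x)$ is invertible and Hilbert-Schmidt. So $d^{-1}(x)$ is discrete.
If $w(x)$ is the mass of the unit $x$, the matrix entries of $a$ have modulus
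$|a(\gamma)|(w(r\gamma)w(d\gamma))^{1/2}$. This is $>3/4$ for units and $<1/4$
otherwise. Hence
\[
\G^{0}=\{\gamma:2|a(\gamma)|^{2}>|a(r\gamma)a(d\gamma)|\}
\]
is open and compact. Multiplication by $(w\circ r\cdot w\circ d)^{1/2}$ turns
the Haar system into the counting measures.

The sets $\{|a_{i}|>1/2\}$, for a dense sequence of sections $a_{i}$, form a
countable base of $\G$. Nuclearity implies that $\G$ is amenable \cite{Ta}. So
the full and reduced algebras of $\G$ and of its restrictions to open or
closed invariant sets agree \cite{SW}. In particular, an open invariant set
and its complement give a short exact sequence.

\begin{lemma}
\label{boundary}Let $\A_{Z}=C^{\ast}(\G)$. Then $\mathcal{I}=C^{\ast}(\G|_{U})$
for an open invariant set $U$. The restriction $\Gamma$ of $\G$ to
$B=\G^{0}\setminus U$ is a bundle of abelian groups $\Gamma_{b}$, and
$C(X)=C^{\ast}(\Gamma)$. The surjection $\kappa:X\rightarrow B$ dual to
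$C(B)\subset C^{\ast}(\Gamma)$ has fibres
$\kappa^{-1}(b)\cong\widehat{\Gamma}_{b}$, canonically up to translation.
\end{lemma}

\begin{proof}
Define $U$ by $C_{0}(U)=\mathcal{I}\cap C(\G^{0})$. If $d\gamma\neq r\gamma$,
there is a section $a$ supported in a bisection with $a(\gamma)\neq0$ and
$a^{2}=0$. Since $\A_{Z}/\mathcal{I}$ is commutative, $a\in\mathcal{I}$. Thus
$a^{\ast}a$ and $aa^{\ast}$ lie in $C_{0}(U)$, and $d\gamma,r\gamma\in U$. So
$U$ is invariant and $\Gamma$ is a group bundle.

Each $C_{r}^{\ast}(\Gamma_{b})$ has a faithful tracial state, while
$\mathcal{I}$ has no nonzero bounded trace. So the elements of $\mathcal{I}$
vanish on $\Gamma$, and $\mathcal{I}\subset C^{\ast}(\G|_{U})$. Equality holds
because the latter ideal is generated by $C_{0}(U)$. It follows that
$C(X)=C^{\ast}(\Gamma)$ and $C(\kappa^{-1}(b))=C^{\ast}(\Gamma_{b})$. As this
algebra is commutative, the twist over $\Gamma_{b}$ is an abelian extension of
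$\Gamma_{b}$ by $\T$. It splits, and the splitting is unique up to a character.
\end{proof}

We shall use Pontryagin's theorem that $\dim\widehat{\Gamma}_{b}$ is the rank
$\dim(\Gamma_{b}\otimes\Q)$. The groups $\Gamma_{b}$ are not assumed to be
finitely generated.

\section{Isotropy and index}

We now show that the ranks of the groups $\Gamma_{b}$ limit the degrees in
which the index can be nonzero. We need a version at a single scale of
Papasoglu's theorem, and the proof below is his argument \cite{Pa}.

\begin{lemma}
\label{colour}Let $P$ carry a metric with values in
$\{0,1,2,\ldots,\infty\}$, and call two points adjacent if their distance is
$1$. If every closed ball of integer radius $L$ has fewer than
$\binom{L}{k+1}$ points, then $P$ can be coloured with $k+1$ colours so that
every connected set of one colour has diameter at most $2L$.
\end{lemma}

\begin{proof}
By compactness of the space of colourings we may assume that $P$ is finite.
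Put $P_{0}=P$. Choose $P_{i+1}\subset P_{i}$ of least cardinality such that the
components of $P_{i}\setminus P_{i+1}$ have diameter at most $2L$. It suffices
to show that $P_{k+1}$ is empty.

Suppose $x\in P_{k+1}$, and let $v_{i}(l)$ count the points of $P_{i}$ within
distance $l$ of $x$. For $l<L$, remove from $P_{i+1}$ its points within
distance $l$ of $x$, and add the points of $P_{i}$ at distance exactly $l+1$.
A component of the new complement lies either within distance $l$ of $x$ or in
$P_{i}\setminus P_{i+1}$. So minimality gives
\[
v_{i}(l+1)\geq v_{i}(l)+v_{i+1}(l).
\]
Since $v_{k+1}\geq1$, induction gives $v_{i}(l)\geq\binom{l}{k+1-i}$. For
$i=0$ and $l=L$ this contradicts the hypothesis.
\end{proof}

\begin{theorem}
\label{rank}Let $\A$ be an extension of $C(X)$ with $\A_{Z}=C^{\ast}(\G)$, and
suppose that every $\Gamma_{b}$ has rank at most $k$. Then $\ind\xi=0$ for
each $\xi\in K^{1}(X)$ whose Chern character vanishes in degrees $\leq2k$.
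\end{theorem}

\begin{proof}
Let $\A_{Z}$ act on $H$ by evaluation at a point of $Z$. Then $C_{0}(U)$ acts
by compact operators. It acts nondegenerately, since it contains an approximate
unit of $\mathcal{I}$. Hence
\[
H=\bigoplus_{x\in S}H_{x},\qquad0<\dim H_{x}<\infty,
\]
where $S\subset U$ meets each compact subset of $U$ in a finite set, and
$f\in C(\G^{0})$ acts on $H_{x}$ by $f(x)$. Let $a$ be a section compactly
supported in an open bisection. If the bisection contains an arrow $\gamma$
with source $x$, then $a$ maps $H_{x}$ to $H_{r\gamma}$ by $|a(\gamma)|$ times
an isometry. Otherwise it kills $H_{x}$. So $S$ is invariant, and by
irreducibility it is a single orbit.

Choose compact symmetric sets $\G^{0}\subset C_{1}\subset C_{2}\subset\cdots$
whose interiors cover $\G$. Give $S$ the path metric in which an arrow of
$C_{j}$ is a step of length $j$. Points within distance $R\in\mathbb{N}$ are
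joined by an arrow of the compact set $(C_{R})^{R}$, so all balls are finite.
We claim that $S$ has asymptotic dimension at most $k$.

Fix $R$, put $C=(C_{R})^{R}$, and let $g_{L}(x)$ be the number of arrows in
$C^{L}$ with source $x\in\G^{0}$. For $b\in B$, the arrows
$\gamma_{1},\ldots,\gamma_{j}$ of $C$ with source $b$ generate an abelian group
of rank at most $k$. So $g_{L}(b)\leq c_{b}L^{k}$ for all $L\geq1$. Extend the
$\gamma_{i}$ to local sections of $\Gamma\rightarrow B$. For $b^{\prime}$ near
$b$, the elements $\gamma_{i}(b^{\prime})$ include all of
$C\cap\Gamma_{b^{\prime}}$, by compactness. They also satisfy all relations
among the $\gamma_{i}$, because these follow from finitely many. Thus
$g_{L}(b^{\prime})\leq g_{L}(b)$ for all $L$. Since $B$ is compact, there is one
constant $c$ such that $g_{L}\leq cL^{k}$ on $B$ for all $L\geq1$.

Choose $L$ with $cL^{k}<\binom{L}{k+1}$. As $C^{L}$ is compact, $g_{L}$ is
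upper semicontinuous on $\G^{0}$. So $\{g_{L}\geq\binom{L}{k+1}\}$ is a compact
subset of $U$, and meets $S$ in a finite set $S_{0}$. Make $S$ a locally finite
graph whose edges are the arrows of $C$. Apply Lemma \ref{colour} to
$S\setminus S_{0}$ with the metric of this graph, and colour $S_{0}$
arbitrarily. The monochromatic components which meet $S_{0}$ are finite, and
there are finitely many of them. The others have graph diameter at most $2L$.
So in the path metric all components are uniformly bounded, and distinct
components of one colour are more than $R$ apart. This proves the claim.

A bounded function $h$ on $S$ is a Higson function if, for each $R$, its
oscillation on the $R$-ball about $x$ tends to $0$ as $x\rightarrow\infty$. The
Higson functions modulo $c_{0}(S)$ form $C(\nu S)$, where $\nu S$ is the Higson
corona. For a proper metric space, the covering dimension of the corona is at
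most the asymptotic dimension \cite{DKU}. Thus $\dim\nu S\leq k$.

Let $h$ act on $H_{x}$ by $h(x)$. For $a$ supported in a bisection as above,
$[h,a]$ is a direct sum of finite rank blocks whose norms tend to $0$. So we
obtain a copy of $C(\nu S)$ in $\mathcal{Q}$ which commutes with $\tau(C(X))$.
Together they generate an algebra $C(W)$, with $W$ closed in $\nu S\times X$.

Each $f\in C(\G^{0})$ restricts to a Higson function. Indeed, for
$\varepsilon>0$ the arrows $\gamma\in C$ with
$|f(r\gamma)-f(d\gamma)|\geq\varepsilon$ have their sources in a compact subset
of $U$. The image of $f|_{S}$ in $\mathcal{Q}$ is $\tau(f\circ\kappa)$. It
follows that every fibre of $W\rightarrow\nu S$ embeds in a fibre of $\kappa$,
and so has dimension at most $k$. The Leray spectral sequence now gives
$H^{i}(W)=0$ for $i>2k$. Hence the pull-back of $\xi$ to $W$ has zero Chern
character, and is a torsion element of $K^{1}(W)$. Since the index factors
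through $K^{1}(W)$, we get $\ind\xi=0$.
\end{proof}

\section{The fibration of the symbol space}

In this section $X=M$ has dimension $m$, and $\A_{Z}=C^{\ast}(\G)$. We write
$k\leq m$ for the largest rank of a group $\Gamma_{b}$. We first replace
$\kappa$ by a map with connected fibres.

\begin{lemma}
\label{fibration}There is a continuous map $p$ of $M$ onto a compact metrizable
space $Y$ whose fibres $F_{y}$ are the components of the fibres of $\kappa$.
Thus each $F_{y}$ is a compact connected abelian group, up to translation. Let
$y\in Y$ and $j=\dim F_{y}$.

\begin{enumerate}
\item[(a)] The index vanishes on $p^{\ast}K^{1}(Y)$.

\item[(b)] There are an open neighbourhood $V$ of $y$ and a map
$u:p^{-1}(V)\rightarrow\T^{j}$ which on each fibre is a translate of a
surjective homomorphism. If $j=k$, then $\R^{k}$ acts continuously on
$p^{-1}(V)$, by translations with dense orbits on each fibre, and
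$u(\eta\cdot x)=e^{2\pi i\eta}u(x)$.

\item[(c)] Every open neighbourhood $V$ of $y$ contains a connected one
$V^{\prime}$ such that the inclusion $p^{-1}(V^{\prime})\subset p^{-1}(V)$
factors up to homotopy through $\T^{j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $B$ is locally connected, being a quotient of $M$. The units are open
and closed in $\Gamma$. So a continuous section of $\Gamma$ over a connected
set is a unit either everywhere or nowhere. Hence the torsion elements form an
open and closed subgroupoid $\Gamma^{\prime}$. Define $p$ by
$C(Y)=C^{\ast}(\Gamma^{\prime})\subset C(M)$. This algebra contains $C(B)$, and
its restriction to $\widehat{\Gamma}_{b}$ is generated by the characters of
finite order. So the fibres of $p$ are as stated. Note that $Y$ is locally
connected, and that connected subsets of $Y$ have connected preimages.

(a) The subgroupoid $\G|_{U}\cup\Gamma^{\prime}$ is open in $\G$. Its reduced
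algebra is $\A_{Z}^{\prime}$, where $\A^{\prime}=\sigma^{-1}(C(Y))$. Apply
Theorem \ref{rank} to it, with all ranks equal to $0$.

(b) Let $F_{y}\subset\kappa^{-1}(b)$. Extend $j$ independent elements of
$\Gamma_{b}$ to sections $\gamma_{1},\ldots,\gamma_{j}$ over a small connected
open set $B^{\prime}$. By the first paragraph they are independent at every
point of $B^{\prime}$. Unit sections of the twist over the $\gamma_{i}$ give
the coordinates of $u$ on $\kappa^{-1}(B^{\prime})$.

If $j=k$, the $\gamma_{i}$ form a basis of each
$\Gamma_{b^{\prime}}\otimes\Q$. Taking coordinates gives a locally constant
homomorphism $c:\Gamma|_{B^{\prime}}\rightarrow\Q^{k}$. Multiplication of
sections by $e^{2\pi i\langle\eta,c\rangle}$ is a continuous action of $\R^{k}$
on $C^{\ast}(\Gamma|_{B^{\prime}})=C_{0}(\kappa^{-1}(B^{\prime}))$. On
$\widehat{\Gamma}_{b^{\prime}}$ it is translation by a group of characters
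whose common kernel is the torsion subgroup. This group is dense in the
identity component.

(c) The group $F_{y}$ is an inverse limit of $j$-tori, and $p^{-1}(V)$ is an
absolute neighbourhood retract. So the inclusion of $F_{y}$ is homotopic to a
composite $F_{y}\rightarrow\T^{j}\rightarrow p^{-1}(V)$. The first map, and
then the homotopy, extend to a neighbourhood of $F_{y}$. This neighbourhood
contains some $p^{-1}(V^{\prime})$.
\end{proof}

We recall some facts on the rational cohomological dimension of a locally
compact metrizable space $R$ \cite[II.16]{Br}. The number $\dim_{\Q}R$ is the
supremum of the $i$ such that $H_{c}^{i}(R^{\prime})\neq0$ for some open
$R^{\prime}\subset R$. Above it, $H_{c}^{\ast}(R;\mathcal{F})$ vanishes for all
sheaves $\mathcal{F}$ of $\Q$-vector spaces. It can be computed locally, and it
is the larger of the dimensions of a closed subset and its complement. In the
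top degree, $H_{c}^{i}(R)$ is generated by the images of the $H_{c}^{i}$ of the
members of any open cover, by the Mayer-Vietoris sequence.

\begin{lemma}
\label{dimension}The fibres of dimension $k$ fill a dense open subset of $M$,
and $\dim_{\Q}Y\leq m-k$.
\end{lemma}

\begin{proof}
Let $Y_{j}=\{y:\dim F_{y}=j\}$. By Lemma \ref{fibration}(b), $\dim F_{y}$ is
lower semicontinuous. So $Y_{k}$ is open and each $Y_{j}$ is locally closed.
The map $u$ is a rational cohomology isomorphism on each fibre of dimension
$j$. Comparing Leray spectral sequences, we see that for $R$ open in
$V\cap Y_{j}$ the map $(p,u)$ induces
\begin{equation}
H_{c}^{\ast}(R)\otimes H^{\ast}(\T^{j})\cong H_{c}^{\ast}(p^{-1}(R)).
\label{kunneth}
\end{equation}
Thus $\dim_{\Q}Y_{j}+j\leq\dim p^{-1}(Y_{j})$ for nonempty $Y_{j}$. In
particular $\dim_{\Q}Y_{k}\leq m-k$.

Let $M^{\prime}$ be the closure of $p^{-1}(Y_{k})$, and let
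$\mathcal{F}=R^{k}(p|_{M^{\prime}})_{\ast}\Q$. The higher direct images are
zero above degree $k$, so the edge homomorphisms give a commuting diagram
\[
\begin{array}[c]{ccc}
H_{c}^{m}(p^{-1}(Y_{k})) & \rightarrow & H^{m}(M^{\prime})\\
\downarrow &  & \downarrow\\
H_{c}^{m-k}(Y_{k};\mathcal{F}) & \rightarrow & H^{m-k}(Y;\mathcal{F}).
\end{array}
\]
The left arrow is an isomorphism because $\dim_{\Q}Y_{k}\leq m-k$. The bottom
arrow is an isomorphism because $\mathcal{F}$ vanishes off $Y_{k}$. The upper
left group is nonzero because $p^{-1}(Y_{k})$ is an oriented $m$-manifold. So
$H^{m}(M^{\prime})\neq0$, which forces $M^{\prime}=M$.

We prove $\dim_{\Q}Y_{j}\leq m-k$ by downward induction on $j$. Suppose that
$j<k$ and $i=\dim_{\Q}Y_{j}>m-k$. The set $p^{-1}(Y_{j})$ has no interior, so
its dimension is less than $m$. Therefore $m-i>j$. Take $y\in Y_{j}$ and
arbitrarily small neighbourhoods $V^{\prime}\subset V$ as in Lemma
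\ref{fibration}(b) and (c). Since $H_{m-i}(\T^{j})=0$, Poincar\'{e} duality
shows that $H_{c}^{i}(p^{-1}(V^{\prime}))\rightarrow H_{c}^{i}(p^{-1}(V))$ is
zero. The composite
\[
H_{c}^{i}(V^{\prime})\rightarrow H_{c}^{i}(V^{\prime}\cap Y_{j})\rightarrow
H_{c}^{i}(V\cap Y_{j})\rightarrow H_{c}^{i}(p^{-1}(V\cap Y_{j}))
\]
factors through this map, so it is zero too. Its first arrow is onto, since
$H_{c}^{i+1}(V^{\prime}\setminus Y_{j})=0$ by induction. Its last arrow is
injective by (\ref{kunneth}). So the middle arrow is zero.

Every open $R\subset Y_{j}$ is covered by such sets $V^{\prime}\cap Y_{j}$ with
$V\cap Y_{j}\subset R$. As $i$ is the top degree, $H_{c}^{i}(R)=0$ for all $R$.
This contradicts the definition of $i$.
\end{proof}

\begin{theorem}
\label{integrable}Let $\dim M=2n-1$, and let $\A$ be an extension of $C(M)$ of
nonzero degree. If some $\A_{Z}$ has a groupoid model, then there is a
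continuous surjection $p:M\rightarrow Y$ whose fibres are compact connected
abelian groups, such that the fibres of some dimension $k\geq n$ fill a dense
open set and $\dim_{\Q}Y\leq n-1$.
\end{theorem}

\begin{proof}
The Chern character of $\beta$ is concentrated in degree $2n-1$, and
$\ind\beta\neq0$. So Theorem \ref{rank} gives $2k\geq2n-1$. Now apply Lemmas
\ref{fibration} and \ref{dimension}.
\end{proof}

\begin{corollary}
\label{bounded}Under the hypotheses of Theorem \ref{integrable}, every class in
$H^{j}(M;\R)$, $j\geq n$, represented by a bounded cocycle is zero. If moreover
$M=S^{\ast}N$, then $N$ has simplicial volume zero. In particular $\Psi(N)$ has
no groupoid model when $N$ is negatively curved.
\end{corollary}

\begin{proof}
Let $\Pi$ be a quotient of $\pi_{1}(M)$, with covering space $\widetilde{M}$.
Let $\Xi$ be the disjoint union of the sets $\Pi/\Lambda$, where $\Lambda$ runs
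over the finitely generated abelian subgroups. It contains the free orbit
$\Pi$. Let $L$ be an $\R\Pi$-module and $c:\Xi^{j+1}\rightarrow L$ an
equivariant homogeneous cocycle. Its restriction to $\Pi^{j+1}$ defines a class
$[c]_{M}\in H^{j}(M;\mathcal{L})$, where $\mathcal{L}$ is the local system of
$L$. We claim that $[c]_{M}=0$ for $j\geq n$.

Suppose given an open cover $\{O_{i}\}$ of $M$ and locally constant equivariant
maps $g_{i}$ from the preimage of $O_{i}$ in $\widetilde{M}$ to $\Xi$. Then
$c(g_{i_{0}},\ldots,g_{i_{j}})$ is a \v{C}ech cocycle with values in
$\mathcal{L}$. Its class is independent of the choices, as one sees by taking
the union of two such families. Taking $g_{i}$ with values in $\Pi$ shows that
the class is $[c]_{M}$. But by Lemma \ref{fibration}(c) we may also take
$O_{i}=p^{-1}(V_{i})$. So $[c]_{M}$ comes from $H^{j}(Y;p_{\ast}\mathcal{L})=0$.

By Gromov's mapping theorem \cite{Gr}, every bounded class on $M$ comes from a
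bounded invariant cocycle on $\Pi=\pi_{1}(M)$. The stabilizers in $\Xi$ are
amenable, so there is an equivariant family of means on $\Pi$ indexed by $\Xi$
which extends the point masses. Applying these means in each variable in turn
extends the cocycle to $\Xi$. This proves the first assertion.

Now suppose that $M=S^{\ast}N$ and that $N$ has positive simplicial volume.
Take $\Pi=\pi_{1}(N)$. Let $\Pi^{+}$ be its orientation preserving subgroup and
$N^{+}$ the corresponding cover. By \cite{Gr}, $\Pi^{+}$ is not amenable and
the top class of $N^{+}$ is bounded. As above, this class is given by a
$\Pi^{+}$-invariant cocycle $c_{0}:\Xi^{n+1}\rightarrow\R$.

Let $L$ be the image of the simplicial boundary
$\partial:\R[\Xi^{n+1}]\rightarrow\R[\Xi^{n}]$, and regard $\partial$ as a
cocycle with values in $L$. The simplicial complex is acyclic, so $c_{0}$ is
$\partial$ followed by a $\Pi^{+}$-invariant functional on $L$. Hence
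$[\partial]_{N}\neq0$ in $H^{n}(N;\mathcal{L})$. All $\Pi^{+}$-orbits in $\Xi$
are infinite, so $L$ has no nonzero $\Pi^{+}$-invariant vector. The Gysin
sequence then shows that $H^{n}(N;\mathcal{L})\rightarrow H^{n}(M;\mathcal{L})$
is injective. So $[\partial]_{M}\neq0$, a contradiction. Finally, negatively
curved manifolds have positive simplicial volume \cite{Gr}.
\end{proof}

\begin{corollary}
For every $n\geq2$ there is a smoothly bounded strictly pseudoconvex domain in
$\C^{n}$ whose Toeplitz algebra has no groupoid model.
\end{corollary}

\begin{proof}
The nonorientable surface with $\chi=-4$ has a totally real embedding in
$\C^{2}$ \cite{Giv}. Every closed orientable 3-manifold, in particular a
hyperbolic one, has such an embedding in $\C^{3}$ \cite{Fo}. Taking products,
we get a totally real $N^{n}\subset\C^{n}$ of positive simplicial volume
\cite{Gr}. A thin tube around $N$ is strictly pseudoconvex, with boundary
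diffeomorphic to $S^{\ast}N$. Apply Corollary \ref{bounded}.
\end{proof}

\section{The groupoid realization in dimension three}

From now on $\dim M=3$. In this dimension the fibration of Section 4 can be
determined.

\begin{lemma}
\label{three}Under the hypotheses of Theorem \ref{integrable}, either
$M\cong\T^{3}$, or $p$ is a torus bundle over a circle, or $M$ is a lens space.
\end{lemma}

\begin{proof}
If $k=3$, some fibre has $H^{3}\neq0$ and so is all of $M$. Its dual group
$H^{1}(M;\Z)$ is finitely generated, so $M\cong\T^{3}$. Assume then that $k=2$.

Take a connected open neighbourhood $V\neq Y$ of a point of $Y_{2}$, with $u$
and the action of $\R^{2}$ as in Lemma \ref{fibration}(b). Put $P=p^{-1}(V)$
and $Q=u^{-1}(1)$. The action map $\R^{2}\times Q\rightarrow P$ is the pull-back
by $u$ of the covering $\R^{2}\rightarrow\T^{2}$. So $\R^{2}\times Q$ is a
3-manifold. Hence $Q$ is a homology 1-manifold, and therefore a 1-manifold
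\cite[V.16]{Br}.

Since $P$ is connected, $\Z^{2}$ permutes the components of $Q$ transitively.
Its orbits are relatively compact, so there are finitely many components. Since
$P$ is not compact, they are lines. Let $\Lambda$ be the stabilizer of a
component $Q_{0}$, so that $P=(\R^{2}\times Q_{0})/\Lambda$. As $P$ is
orientable, $\Lambda$ acts on $Q_{0}$ by increasing homeomorphisms. Each of
them acts on the fibres of $p$ by translations of compact groups, so all its
points are recurrent. An increasing homeomorphism of a line with this property
is the identity. Thus $P=(\R^{2}/\Lambda)\times Q_{0}$, and the orbits of
$\R^{2}$, being closed, are the fibres. We have shown that $Y_{2}$ is a
1-manifold over which $p$ is a torus bundle.

If a component of $Y_{2}$ is a circle, it is all of $Y$. Otherwise identify a
component with $(0,1)$, and let $y\in Y$ be a cluster point as $t\rightarrow0$.
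Then $y\notin Y_{2}$. Let $V$ be any connected open neighbourhood of $y$ not
containing $1/2$. If $0<t^{\prime}<t<1/2$ and $t\in V$, then $t^{\prime}\in V$,
for otherwise $V\cap(t^{\prime},1/2)$ would be open and closed in $V$. So $t$
converges to $y$ as $t\rightarrow0$.

It follows that $V\cap(0,1/2)$ is open and closed in $V\setminus\{y\}$. But
$V\setminus\{y\}$ is connected, because the set $F_{y}$ has dimension at most
$1$ and cannot separate the 3-manifold $p^{-1}(V)$. Hence
$V\subset\{y\}\cup(0,1/2)$. The same argument applies at the other end. So the
closure of the component is an arc which is open in $Y$, and $Y=[0,1]$.

For $0<t<1$, the set $M_{t}=p^{-1}[0,t]$ is a compact orientable 3-manifold
bounded by a torus. The inclusions among the $M_{t}$ are homotopy equivalences.
By Lemma \ref{fibration}(c), one of them factors up to homotopy through a point
or a circle. So $\pi_{1}(M_{1/2})$ is cyclic. By the loop theorem and the
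Poincar\'{e} conjecture \cite{MT}, $M_{1/2}$ is a solid torus. So is
$p^{-1}[1/2,1]$, and $M$ is a lens space.
\end{proof}

For the converse we write lens spaces and torus bundles in coordinates
$(t,z)\in\R\times\T^{2}$, with $p(t,z)=t$. In each case $C(M)$ has a dense
$\ast$-subalgebra $\mathcal{P}$ of functions
\[
f=\sum_{\mu\in\Z^{2}}f_{\mu}(t)z^{\mu},
\]
where the $f_{\mu}$ are continuous and the sum is locally finite in $t$.

\begin{enumerate}
\item[(L)] For a lens space, $Y=[0,1]$ and there are primitive vectors
$\mu_{0},\mu_{1}\in\Z^{2}$. The torus over $i=0,1$ is collapsed to a circle by
$z\mapsto z^{\mu_{i}}$. We require $f_{\mu}(i)=0$ for $\mu\notin\Z\mu_{i}$.

\item[(T)] For a torus bundle, $Y=\R/\Z$ and there is a matrix
$\phi\in SL_{2}(\Z)$. We require $f_{\phi\mu}(t+1)=f_{\mu}(t)$.
\end{enumerate}

Averaging over the fibres extends $f\mapsto f_{0}$ to a faithful conditional
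expectation of $C(M)$ onto $C(Y)$. Call $f\in\mathcal{P}$ \emph{elementary} if
it is $g(t)z^{\mu}$ with $g\geq0$ supported in an interval of length less than
$1$, summed over its translates in case (T). These functions span
$\mathcal{P}$.

Call an operator on $\ell^{2}(S)$ \emph{monomial} if its matrix entries are
nonnegative and each row and column has at most one nonzero entry. Let $E$
denote the map taking an operator to its diagonal, and also the induced map on
$\mathcal{Q}$. Call a unital homomorphism
$\tau:C(M)\rightarrow\mathcal{Q}(\ell^{2}(S))$ \emph{monomial} if it is
injective, $E\tau(f)=\tau(f_{0})$ for all $f$, and $\tau(f)$ has a monomial
lift for every elementary $f$. This property passes to direct sums.

\begin{lemma}
\label{construction}In cases (L) and (T), every class in the kernel of
$p_{\ast}:K_{1}(M)\rightarrow K_{1}(Y)$ is represented by a monomial
homomorphism.
\end{lemma}

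\begin{proof}
Let $\widetilde{S}$ be the preimage of $\Z^{2}$ in the universal cover of
$\R^{2}\setminus\{0\}$, and let $\theta$ be the polar angle on this cover. By
\emph{almost all} $x$ we mean all but finitely many in each bounded range of
$\theta$. For $\mu\in\Z^{2}$ and almost all $x\in\widetilde{S}$, we define
$x+\mu$ by lifting a line segment.

Fix a sign $\epsilon$. We choose a coordinate $t$ on the line of angles, with
$\epsilon t$ increasing in $\theta$, and a set $S$, as follows. In case (L),
take polar angles $\theta_{i}$ of $\mu_{i}$ with
$\epsilon(\theta_{1}-\theta_{0})>2\pi$. Let $t$ be affine with
$t(\theta_{i})=i$, and put $S=\{x\in\widetilde{S}:0\leq t(x)\leq1\}$. In case
(T), lift $\phi$ to a map $\widetilde{\phi}$ of the cover with
$\epsilon(\theta\circ\widetilde{\phi}-\theta)>2\pi$. It acts on the line of
angles without fixed points, so we can choose $t$ with
$t\circ\widetilde{\phi}=t+1$. Put $S=\widetilde{S}/\widetilde{\phi}$.

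For $f\in\mathcal{P}$ define an operator on $\ell^{2}(S)$ by
\begin{equation}
T_{f}e_{x}=\sum_{\mu}f_{\mu}(t(x))\,e_{x+\mu}. \label{shift}
\end{equation}
In case (T) we use the representatives with $0\leq t(x)<1$, and note that the
formula is invariant under $\widetilde{\phi}$. We omit the finitely many
undefined terms. In case (L) we also omit those with $x+\mu\notin S$. For $x$
far from the origin, such a term has $x$ within distance $|\mu|$ of a boundary
ray $t=i$ with $\mu\notin\Z\mu_{i}$. So the omitted coefficients tend to $0$.

The number of nonzero entries in a row or column of $T_{f}$ is bounded, and
$t(x+\mu)-t(x)\rightarrow0$ at infinity. Hence $T_{f}$ is bounded, and
$T_{f}T_{g}-T_{fg}$ and $T_{f}^{\ast}-T_{\bar{f}}$ are compact. We get a
$\ast$-homomorphism $\tau_{0}:\mathcal{P}\rightarrow\mathcal{Q}$.

Every unital $\ast$-homomorphism from $\mathcal{P}$ to $\mathcal{Q}$ extends to
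$C(M)$. To see this, it suffices to show that each $\ast$-character of
$\mathcal{P}$ is a point evaluation. On $C(Y)$ it is evaluation at some $y$. If
$f\in\mathcal{P}$ vanishes on $F_{y}$, then $f$ is divisible in $\mathcal{P}$
by the function $(\sum|f_{\mu}|^{2})^{1/4}\in C(Y)$, which vanishes at $y$. So
the character factors through the trigonometric polynomials on $F_{y}$, and is
evaluation at a point of $F_{y}$.

We have $p_{\ast}[\tau_{0}]=0$, since $C(Y)$ lifts to diagonal operators. To
find the degree, take an open interval $J\subset(0,1)$ whose directions lie in
the positive quadrant. Then $\beta$ comes from $K^{1}(J\times\T^{2})$. On the
Bergman space of the unit ball in $\C^{2}$, multiplication by the coordinate
$w_{j}$ raises the $j$-th exponent of the normalized monomial $w^{x}$, with
weight $((x_{j}+1)/(x_{1}+x_{2}+3))^{1/2}$. So on $C_{0}(J\times\T^{2})$ the
map $\tau_{0}$ agrees with the Toeplitz extension of the ball, under the
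embedding of $J\times\T^{2}$ in $S^{3}$ given by
\[
|w_{2}/w_{1}|^{2}=\tan\theta,\qquad w_{j}/|w_{j}|=z_{j}.
\]
The orientation of this embedding changes with $\epsilon$. By (\ref{index}),
the two choices of $\epsilon$ give the two degrees $1$ and $-1$.

Next we change the class by removing rays from $S$. Let
$\ell_{1},\ldots,\ell_{l}:\Z^{2}\rightarrow\Z$ be surjective homomorphisms.
Choose bases $a_{i},b_{i}$ of $\Z^{2}$ with $\ell_{i}(a_{i})=1$ and
$\ell_{i}(b_{i})=0$, such that the $a_{i}$ are distinct. Let $R_{i}\subset S$
be a lift of the ray $\{a_{i},2a_{i},\ldots\}$, at a level $t_{i}\in(0,1)$.
Take disjoint narrow sectors around the $R_{i}$, and use the coordinates given
by $a_{i},b_{i}$ in the $i$-th sector. In case (T), transport these data by the
powers of $\widetilde{\phi}$.

Let $v$ be the bilateral shift on $\ell^{2}(\Z)$. Put $v_{s}=\omega_{s}v$ for
$0\leq s\leq1$, where $\omega_{s}$ is a path of unitaries from the identity to
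the transposition of $e_{0}$ and $e_{1}$, fixing the other basis vectors. Thus
$v_{1}$ fixes $e_{0}$ and is the shift of the ordered set $\Z\setminus\{0\}$.
For $x$ in the $i$-th sector and $\mu=ja_{i}+j^{\prime}b_{i}$, put
\[
V_{s}^{\mu}e_{x}=(v^{j}\otimes v_{s}^{j^{\prime}})e_{x}.
\]
Outside the sectors put $V_{s}^{\mu}e_{x}=e_{x+\mu}$. For fixed $\mu$, the two
formulas differ only within a bounded distance of the rays. Therefore
$V_{s}^{\mu}V_{s}^{\mu^{\prime}}=V_{s}^{\mu+\mu^{\prime}}$ and
$(V_{s}^{\mu})^{\ast}=V_{s}^{-\mu}$ hold on almost all $e_{x}$, and
$V_{s}^{\mu}$ moves supports a bounded distance. Replace $e_{x+\mu}$ by
$V_{s}^{\mu}e_{x}$ in (\ref{shift}). The arguments above then give a path of
homomorphisms $\tau_{s}:C(M)\rightarrow\mathcal{Q}$, continuous in norm at each
$f$.

At $s=1$ the homomorphism splits according to the partition of $S$ into the
$R_{i}$ and their complement $S^{\prime}$. On $R_{i}$, the operator
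$V_{1}^{\mu}$ shifts by $\ell_{i}(\mu)$ steps. So this summand is the
push-forward $[c_{i}]$ of the Toeplitz extension of the disc by the loop
$c_{i}$ in $F_{t_{i}}$ with $c_{i}(\zeta)^{\mu}=\zeta^{\ell_{i}(\mu)}$.

On $S^{\prime}$, each $V_{1}^{\mu}$ with $\mu\neq0$ sends almost all basis
vectors injectively to other basis vectors. So the summand $\tau^{\prime}$ on
$S^{\prime}$ has monomial lifts on elementary functions, and
$E\tau^{\prime}(f)=\tau^{\prime}(f_{0})$. It is injective on $C(Y)$, because
$t(S^{\prime})$ accumulates everywhere. Since $f\mapsto f_{0}$ is faithful,
$\tau^{\prime}$ is injective. Thus $\tau^{\prime}$ is monomial, and
\[
[\tau^{\prime}]=[\tau_{0}]-[c_{1}]-\cdots-[c_{l}].
\]

Finally, the classes of degree zero in $K_{1}(M)$ come from the 2-skeleton of
$M$, and hence from $H_{1}(M;\Z)$. Those in $\ker p_{\ast}$ come from the
homology of a torus fibre, so they are sums of classes $[c_{i}]$. We have
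therefore realized all elements of $\ker p_{\ast}$ of degree $\pm1$. Every
element of $\ker p_{\ast}$ is a sum of such elements.
\end{proof}

\begin{theorem}
\label{main}Let $M$ be a closed connected oriented 3-manifold, $\A$ an
extension of $C(M)$ of nonzero degree, and $Z$ a nonempty compact metrizable
space. The following are equivalent.

\begin{enumerate}
\item[(1)] $\A_{Z}$ has a groupoid model.

\item[(2)] $\A_{Z}$ has a Cartan subalgebra.

\item[(3)] $\A_{Z}$ is the untwisted C*-algebra of a second countable,
amenable, topologically principal, Hausdorff \'{e}tale groupoid.

\item[(4)] $M$ is a lens space, or there is a torus bundle
$p:M\rightarrow\T$ such that the unitary $p\in C(M)$ has index zero.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Renault's theorem \cite{Re:c}. The separable Cartan pairs are exactly
the pairs $(C_{r}^{\ast}(\G),C_{0}(\G^{0}))$ for twisted, second countable,
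topologically principal, Hausdorff \'{e}tale groupoids, and the normalizers are
then the sections supported in bisections. In particular (3) implies (2), and
(2) implies (1).

Assume (1). Then (4) follows from Lemmas \ref{three} and \ref{fibration}(a),
unless $M\cong\T^{3}$. In that case the index is a homomorphism from the
character group $\Z^{3}$ to $\Z$, and we take for $p$ a primitive character in
its kernel.

Assume (4). We are in case (L) or (T), and $p_{\ast}[\A]=0$. By Lemma
\ref{construction} and \cite{BDF}, we may suppose that $\A$ is given by a
monomial homomorphism on some $\ell^{2}(S)$. Then $E(\A)\subset\A$. Let
$\mathcal{D}\subset\A_{Z}$ consist of the functions with diagonal values, and
$\mathcal{N}\subset\A_{Z}$ of those with monomial values.

The algebra $\mathcal{D}$ is maximal abelian, since it contains $c_{0}(S)$.
Applied pointwise, $E$ is a faithful conditional expectation onto
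$\mathcal{D}$. The set $\mathcal{N}$ is closed under products and adjoints, and
normalizes $\mathcal{D}$. Its closed span contains $\mathcal{I}$ and lifts of
all elementary functions, so it is $\A_{Z}$. Hence $\mathcal{D}$ is a Cartan
subalgebra. Its groupoid $\G$ is amenable by \cite{Ta}.

It remains to trivialize the twist. For each $\gamma\in\G$ there is
$a\in\mathcal{N}$ with $a(\gamma)\neq0$. If $b$ is another such element, then
\[
a(\gamma)^{\ast}b(\gamma)=E(a^{\ast}b)(d\gamma)\geq0,
\]
because $a^{\ast}b$ has nonnegative entries. So $a(\gamma)/|a(\gamma)|$ does
not depend on $a$. It defines a continuous multiplicative unit section of the
twist, which proves (3).
\end{proof}

\begin{corollary}
\label{toeplitz}Let $\Omega$ be a strictly pseudoconvex domain in a Stein
surface, as in Section 2. Then $\mathcal{T}(\Omega)$, or any
$\mathcal{T}(\Omega)_{Z}$, has a groupoid model if and only if $\partial\Omega$
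is a lens space or a torus bundle over the circle.
\end{corollary}

\begin{proof}
We must show that a smooth torus bundle $p:\partial\Omega\rightarrow\T$ has
index zero. By (\ref{index}), the index is $\pm1/2$ times the value of
$c_{1}(\overline{\Omega})$ on a fibre. On $\partial\Omega$, this Chern class is
the Euler class of the field of complex tangent lines. That field is a fillable
contact structure, hence tight, and the Euler class of a tight contact
structure vanishes on every embedded torus \cite{El}.
\end{proof}

For example, take distinct points $a_{1},\ldots,a_{g}$ of the unit disc and a
small $\varepsilon>0$. The domain
\[
\Big\{(z,w)\in\C^{2}:|z|^{2}+|w|^{2}+\varepsilon\sum_{j=1}^{g}|z-a_{j}|^{-2}<1\Big\}
\]
is strictly pseudoconvex, and its boundary is the connected sum of $g$ copies
of $S^{1}\times S^{2}$. Its Toeplitz algebra has a groupoid model exactly when
$g\leq1$.

\begin{corollary}
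For a closed connected surface $N$, the algebra $\Psi(N)$ has a groupoid model
if and only if $\chi(N)\geq0$.
\end{corollary}

\begin{proof}
The case $\chi(N)<0$ is covered by Corollary \ref{bounded}. The cosphere
bundles of the sphere and the projective plane are lens spaces. Those of the
torus and the Klein bottle are torus bundles. Scalar symbols have index zero by
(\ref{index}), since the Todd class is $1$.
\end{proof}

\begin{corollary}
Let $\Omega$ be a contractible strictly pseudoconvex domain in a Stein surface,
and let $l\geq0$. Then $C(S_{\Omega}^{4+l})$ has a groupoid model if and only
if $\partial\Omega\cong S^{3}$. Both cases occur.
\end{corollary}

\begin{proof}
The boundary is a homology sphere, and $S^{3}$ is the only homology sphere
allowed by Corollary \ref{toeplitz}. The ball gives one case. The other is
given by the Mazur manifold, which is a contractible Stein domain \cite{AM}
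whose boundary is not simply connected.
\end{proof}

We note the limits of these results. For $n\geq3$, Theorem \ref{integrable}
gives only a necessary condition. We have also not considered non-Hausdorff
groupoids, or models up to Morita equivalence.

\end{document}
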